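\documentclass{scrartcl}
\usepackage{amsmath,amsthm,booktabs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}{Question}

\renewcommand{\phi}{\varphi}
\newcommand{\vek}[1]{\mathbf{#1}}
\newcommand{\len}[1]{\lVert #1\rVert}

\begin{document}
\title{Short proofs of size bounds for PC and URC formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ku\v{c}era and Savick\'y proved that every q-Horn formula has a unit
refutation complete (URC) encoding of polynomial size. They also showed that,
without auxiliary variables, a Horn formula can need exponentially many clauses
to become propagation complete (PC), and a q-Horn formula can need exponentially
many to become URC, even when a PC encoding of linear size exists. We give short,
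self-contained proofs of these theorems. The URC encoding is verified by a single
construction of a model. It has the original size bounds and, in addition, is
itself q-Horn. The two lower bounds follow from one counting argument, and the
PC encodings are explicit.
\end{abstract}

\section{Introduction}

A CNF formula describing a constraint is more useful to a SAT solver if its
consequences can be found by unit propagation. Two classes of formulas make this
precise. In the unit refutation complete (URC) formulas of del Val~\cite{V94},
unit propagation rejects every inconsistent partial assignment. In the propagation
complete (PC) formulas of Bordeaux and Marques-Silva~\cite{BM12}, it also finds
every implied literal.

Ku\v{c}era and Savick\'y~\cite{KS20} studied the cost of these properties for
Horn and q-Horn formulas. They proved exponential separations between PC formulas,
URC formulas and encodings with auxiliary variables (Theorems~3.2--3.4), and
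constructed a URC encoding of polynomial size for every q-Horn formula
(Theorem~3.8). We reprove all of these theorems in full, using no result
of~\cite{KS20}. Their results on irredundant formulas and the dual rail encoding
are independent of these and are not treated here. Numbering and comparisons refer
to the arXiv version of~\cite{KS20}; we know of no simpler proofs in later work.

The original encoding of a q-Horn formula has a variable for each derivable binary
clause and expresses resolution steps by clauses on these variables. Its
verification simulates the satisfiability algorithm of~\cite{BCH90} and has three
stages: assignments to the input variables, then also positive auxiliary literals,
and finally all literals. We keep the idea of naming clauses by variables, but a
variable now only \emph{implies} its clause, where originally the two were
equivalent. We also name the unit clauses and the empty clause. Every auxiliary
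variable left unassigned by propagation can then be set to $0$, and the clauses
whose names are true form a set closed under resolution. This yields a model at
once, so neither the simulation nor the three stages are needed.

The original lower bounds rest on descriptions of the prime implicates of two
unrelated formulas, and the accompanying PC encodings come from decision diagrams
through the construction of~\cite{AGMES16}. We use only the q-Horn example
of~\cite{KS20}, together with its symmetry under complementation observed there.
Half of its clauses turn out to form a suitable Horn example, and one argument,
with no analysis of prime implicates, proves both lower bounds. It shows that no
clause can start propagation from two of $2^n$ chosen assignments. This way of
counting is that of the trigger hypergraphs of Gwynne and Kullmann~\cite{GK13}.
For the upper bounds we verify two explicit encodings, again by one argument.
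The one for the q-Horn example is stated in~\cite{KS20}, where its proof is omitted
as technical.

Section~\ref{sec:basic} contains the definitions and three standard lemmas with
their proofs. The theorems are stated in Section~\ref{sec:results}. The separations
are proved in Section~\ref{sec:sep} and the encoding theorem, independently of them,
in Section~\ref{sec:enc}. Section~\ref{sec:conclusion} contains closing remarks.

\section{Basic Concepts}\label{sec:basic}

\subsection{URC and PC Formulas}

A \emph{clause} is a set of literals on distinct variables, read as their
disjunction; the empty clause is $\bot$. A \emph{formula} $\theta$ is a set of
clauses, read as their conjunction. Its \emph{size} $|\theta|$ counts clauses and
its \emph{length} $\len{\theta}$ counts occurrences of literals. Not every variable
under consideration has to occur in $\theta$; in particular, a subformula is
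regarded as a formula on the same variables. A \emph{Horn} clause has at most one
positive literal.

A \emph{partial assignment} is also a set of literals on distinct variables, read
as their conjunction. It \emph{falsifies} a clause if it contains the negations of
all its literals. A \emph{model} of $\theta$ is a total assignment that falsifies
no clause of $\theta$.

The \emph{resolvent} of clauses $A\vee x$ and $B\vee\neg x$ is $A\vee B$; it is
defined only if $A\vee B$ contains no complementary literals. We write
$\theta\vdash_1 C$ if $C$ can be obtained from $\theta$ by \emph{unit resolution},
that is, by resolution steps in which one premise is a single literal.

\begin{definition}
A formula $\theta$ is \emph{URC} if $\theta\wedge\alpha\models\bot$ implies
$\theta\wedge\alpha\vdash_1\bot$ for each partial assignment $\alpha$. It is
\emph{PC} if $\theta\wedge\alpha\models l$ implies $\theta\wedge\alpha\vdash_1 l$
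or $\theta\wedge\alpha\vdash_1\bot$ for each partial assignment $\alpha$ and
literal $l$.
\end{definition}

Every PC formula is URC. A formula $\psi(\vek{x},\vek{y})$ is an \emph{encoding}
of $\phi(\vek{x})$ if $\phi\equiv\exists\vek{y}\,\psi$. A \emph{URC encoding} or
\emph{PC encoding} must have the respective property on all its variables,
including the auxiliary variables $\vek{y}$.

\subsection{Closed Assignments}

We work with the assignments at which unit propagation stops without a conflict.

\begin{definition}
A partial assignment $\beta$ is \emph{closed} for $\theta$ if every clause of
$\theta$ contains a literal of $\beta$ or at least two literals unassigned
by $\beta$.
\end{definition}

Such a $\beta$ is closed for every subformula of $\theta$, and it has two further
immediate properties.
\begin{itemize}
\item[(C1)] No clause of $\theta$ is falsified by $\beta$, even after one more
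variable is assigned.
\item[(C2)] A Horn clause of $\theta$ is satisfied once its unassigned variables
are set to $0$, because one of any two of its literals is negative.
\end{itemize}
The next lemma restates the definitions; compare~\cite[Section~2.1]{KS20}.

\begin{lemma}\label{lem:closed}
A formula $\theta$ is URC if and only if every closed $\beta$ extends to a model.
It is PC if and only if $\beta\cup\{l\}$ extends to a model whenever $\beta$ is
closed and $\neg l\notin\beta$.
\end{lemma}

\begin{proof}
If $\theta\wedge\alpha\not\vdash_1\bot$, the literals derived from
$\theta\wedge\alpha$ form a closed assignment $\beta\supseteq\alpha$. A model
extending $\beta$ shows that $\theta\wedge\alpha\not\models\bot$. For an underived
literal $l$, a model extending $\beta\cup\{\neg l\}$ shows that
$\theta\wedge\alpha\not\models l$. Thus both conditions are sufficient.

Conversely, if $\beta$ is closed, unit resolution on $\theta\wedge\beta$ only ever
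deletes literals false under $\beta$, and derives neither $\bot$ nor a literal
outside $\beta$. Hence $\theta\wedge\beta\not\models\bot$ if $\theta$ is URC, and
$\theta\wedge\beta\not\models\neg l$ for $\neg l\notin\beta$ if $\theta$ is PC.
\end{proof}

In particular, Horn formulas are URC by (C2). The following is the classical
argument for the completeness of resolution, which goes back to~\cite{DP60}.

\begin{lemma}\label{lem:res}
Let a formula $\sigma$ contain all resolvents of its clauses. Then every partial
assignment $\beta$ that falsifies no clause of $\sigma$ extends to a model.
In particular, $\sigma$ is PC.
\end{lemma}

\begin{proof}
Let $x$ be unassigned. If both $\beta\cup\{x\}$ and $\beta\cup\{\neg x\}$ falsified
a clause, then $\beta$ would falsify the resolvent of these two clauses. So the
variables can be assigned one at a time without falsifying any clause. The last
claim follows from (C1) and Lemma~\ref{lem:closed}.
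\end{proof}

The third lemma is needed only for the PC encodings. It is also known;
see~\cite[Theorem~4.15]{GK14} for a more general form.

\begin{lemma}\label{lem:glue}
If $\theta_1$ and $\theta_2$ are PC and at most one variable occurs in both, then
$\theta_1\wedge\theta_2$ is PC.
\end{lemma}

\begin{proof}
Let $\beta$ be closed and $\neg l\notin\beta$. By symmetry, assume that the variable
of $l$ occurs in $\theta_1$ or in neither formula. Extend $\beta\cup\{l\}$ to a model
of $\theta_1$. Add to $\beta$ the value of the common variable in this model, if there
is such a variable, and extend the result to a model of $\theta_2$. Use the second
model on the variables occurring in $\theta_2$ and the first model elsewhere.
\end{proof}

\subsection{q-Horn Formulas}

\begin{definition}[\cite{BCH90,BHS94}]
A formula is \emph{q-Horn} if its literals can be given weights
$\gamma(l)\in\{0,\frac12,1\}$ so that $\gamma(l)+\gamma(\neg l)=1$ for every $l$ and
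every clause has total weight at most $1$. Such a $\gamma$ is called a
\emph{valuation} of the formula.
\end{definition}

\section{Results}\label{sec:results}

\subsection{Separations}

The following are Theorems~3.3 and~3.4 of~\cite{KS20} with explicit constants.
They are proved together in Section~\ref{sec:sep}. The original asymptotic statements
also allow $n=1$, for which the formulas with $n=2$ can be used.

\begin{theorem}\label{thm:horn}
For each $n\ge2$, some Horn formula $\eta_n$ of size $2n$ has these properties:
\begin{itemize}
\item[(a)] any equivalent PC formula has at least $2^n$ clauses;
\item[(b)] it has a PC encoding with $3n+1$ clauses.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:qhorn}
For each $n\ge2$, some q-Horn formula $\chi_n$ of size $4n$ has these properties:
\begin{itemize}
\item[(a)] any equivalent URC formula has at least $2^n$ clauses;
\item[(b)] it has a PC encoding with $4n+1$ clauses.
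\end{itemize}
\end{theorem}

Both Horn formulas and PC formulas are URC. Theorem~\ref{thm:horn}(a) therefore
shows that URC formulas are strictly more succinct than PC formulas, which is
Theorem~3.2 of~\cite{KS20}.

\subsection{An Encoding for q-Horn Formulas}

In Section~\ref{sec:enc} we prove Theorem~3.8 of~\cite{KS20} in the following form.
The assertion that $\psi$ is q-Horn is additional; it fails in general for the
original encoding.

\begin{theorem}\label{thm:enc}
Let $\phi(\vek{x})$ be a q-Horn formula with a valuation in which $k$ variables
have weight $\frac12$. Then $\phi$ has a URC encoding $\psi(\vek{x},\vek{y})$ which
is q-Horn and satisfies
\[
|\vek{y}|\le 3k^2,\qquad |\psi|\le|\phi|+4k^3,\qquad
\len{\psi}\le\len{\phi}+12k^3 .
\]
\end{theorem}

\section{Bounds on the Size of Specific Formulas}\label{sec:sep}

Let $n\ge2$. We use variables $a_1,\dots,a_n$, $b_1,\dots,b_n$ and
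$z_0,\dots,z_{n-1}$, and we write $z_n$ for the literal $\neg z_0$. Both examples
have the form
\begin{equation}\label{eq:example}
\bigwedge_{i=1}^n (a_i\to T_i)\wedge(b_i\to T_i),
\qquad
T_i=\begin{cases}
z_{i-1}\to z_i & \text{for } \eta_n,\\
z_{i-1}\leftrightarrow z_i & \text{for } \chi_n.
\end{cases}
\end{equation}
Here $g\to T_i$ stands for the clause $\neg g\vee\neg z_{i-1}\vee z_i$, accompanied
in the second case by $\neg g\vee z_{i-1}\vee\neg z_i$. The formula $\eta_n$ is Horn.
The formula $\chi_n$ is q-Horn, with weight $1$ on the variables $a_i,b_i$ and weight
$\frac12$ on the variables $z_i$. Since $z_n=\neg z_0$, we have
\begin{equation}\label{eq:cycle}
T_1\wedge\dots\wedge T_n\models
\begin{cases}
\neg z_0 & \text{for } \eta_n,\\
\bot & \text{for } \chi_n.
\end{cases}
\end{equation}

\subsection{Lower Bound on the Size of PC and URC Formulas}

\begin{proposition}\label{prop:lower}
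If $\theta$ is a PC formula equivalent to $\eta_n$, or a URC formula equivalent to
$\chi_n$, then $|\theta|\ge2^n$.
\end{proposition}

\begin{proof}
Consider the $2^n$ partial assignments $\alpha$ that set each pair $(a_i,b_i)$ to
$(1,0)$ or $(0,1)$ and leave the $z$-variables unassigned. By~\eqref{eq:cycle} and
Lemma~\ref{lem:closed}, with $l=z_0$ in the PC case, none of them is closed for
$\theta$. So for each $\alpha$ there is a clause $C_\alpha\in\theta$ which has at
most one $z$-literal and whose other literals are false under $\alpha$. We show
that these clauses are distinct.

Suppose that $C_\alpha=C_{\alpha'}=C$, where $\alpha$ and $\alpha'$ differ on the
pair $(a_i,b_i)$. They then disagree on both $a_i$ and $b_i$, so neither variable
occurs in $C$. Change $\alpha$ by putting $a_i=b_i=0$, and complete it by
\[
z_0=\dots=z_{i-1}=t,\qquad z_i=\dots=z_n=1-t .
\]
For both $t=0$ and $t=1$ this satisfies every $T_j$ with $j\ne i$, so it is a model
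of~\eqref{eq:example} and hence of $\theta$. But $C$ has at most one $z$-literal,
so one of these two models falsifies $C$, a contradiction.
\end{proof}

\subsection{PC Encodings of Linear Size}

Take new variables $c_1,\dots,c_n$ and let
\[
\kappa=L\wedge\bigwedge_{i=1}^n(c_i\to T_i),
\qquad
L=\begin{cases}
\neg c_1\vee\dots\vee\neg c_n\vee\neg z_0 & \text{for } \eta_n,\\
\neg c_1\vee\dots\vee\neg c_n & \text{for } \chi_n.
\end{cases}
\]
We call the subformulas $c_i\to T_i$ \emph{links}. They are joined into a cycle by
the $z$-variables, and together they imply $L$ by~\eqref{eq:cycle}.

\begin{proposition}\label{prop:upper}
The formula $\kappa\wedge\bigwedge_{i=1}^n(\neg a_i\vee c_i)\wedge(\neg b_i\vee c_i)$
is a PC encoding of~\eqref{eq:example}.
\end{proposition}

\begin{proof}
This formula implies~\eqref{eq:example}, and a model of~\eqref{eq:example} extends to
a model of it by $c_i=a_i\vee b_i$. So it is an encoding. The clauses outside $\kappa$
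can be attached one at a time by Lemmas~\ref{lem:res} and~\ref{lem:glue}, so it
remains to show that $\kappa$ is PC.

The clauses of a link have no resolvent, so each link is PC by Lemma~\ref{lem:res}.
Any proper subset of the links is then PC by Lemma~\ref{lem:glue}: if we add its
members in cyclic order, starting after a missing link, each shares at most one
variable with the earlier ones.

Let $\beta$ be closed for $\kappa$ and $\neg l\notin\beta$. By (C1), some literal
$e\in L$ is not false under $\beta\cup\{l\}$. The clauses of $\kappa$ not containing
$e$ form a proper subset of the links, so they have a model extending
$\beta\cup\{l\}$. Since $\neg e$ occurs nowhere in $\kappa$, we may make $e$ true in
this model. It then satisfies all of $\kappa$ and still extends $\beta\cup\{l\}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:horn} and~\ref{thm:qhorn}]
Parts (a) are Proposition~\ref{prop:lower}. Parts (b) follow from
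Proposition~\ref{prop:upper}, since $\kappa$ has $n+1$ clauses for $\eta_n$ and
$2n+1$ clauses for $\chi_n$.
\end{proof}

\section{URC Encoding of a q-Horn Formula}\label{sec:enc}

Let $\phi$ be as in Theorem~\ref{thm:enc}. Let $\vek{x}_2$ consist of the $k$
variables of weight $\frac12$ and $\vek{x}_1$ of the others. Exchanging a variable
with its negation preserves sizes and the properties URC and q-Horn, so we may assume
that all variables in $\vek{x}_1$ have weight $1$. Each clause of $\phi$ is then either
a Horn clause on $\vek{x}_1$, or has the form $N\vee C$, where $N$ is a possibly empty
set of negative literals on $\vek{x}_1$ and $C$ consists of one or two literals on
$\vek{x}_2$. If $k=0$, then $\phi$ is Horn and we take $\psi=\phi$. Assume $k\ge1$.

Let $K$ be the set of all clauses on $\vek{x}_2$ with at most two literals, including
$\bot$. A resolvent of two members of $K$ is again in $K$. Take the auxiliary variables
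$\vek{y}=\{y_C\mid C\in K\}$ and let $\psi$ consist of the following clauses.

\begin{center}
\begin{tabular}{lll}
\toprule
group & clause & condition\\
\midrule
(e1) & $H$ & $H\in\phi$ is a clause on $\vek{x}_1$\\
(e2) & $N\vee y_C$ & $N\vee C\in\phi$ is as above\\
(e3) & $\neg y_C\vee\neg y_D\vee y_R$ & $R$ is the resolvent of $C,D\in K$\\
(e4) & $\neg y_C\vee C$ & $C\in K$\\
\bottomrule
\end{tabular}
\end{center}

Groups (e1)--(e3) consist of Horn clauses on $\vek{x}_1\cup\vek{y}$. The variables
$\vek{x}_2$ occur only in (e4).

\begin{lemma}\label{lem:urc}
The formula $\psi$ is URC.
\end{lemma}

\begin{proof}
Let $\beta$ be closed for $\psi$, and put $\sigma=\{C\in K\mid y_C\in\beta\}$.
If $C,D\in\sigma$ have a resolvent $R$, then the first two literals of the
corresponding clause (e3) are false, so $y_R\in\beta$ and $R\in\sigma$. By (e4) and
(C1), no clause of $\sigma$ is falsified by $\beta$. Lemma~\ref{lem:res} therefore
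lets us assign the rest of $\vek{x}_2$ so as to satisfy $\sigma$.

Set the rest of $\vek{x}_1\cup\vek{y}$ to $0$. Groups (e1)--(e3) are satisfied by (C2).
Group (e4) is satisfied because $y_C$ is true only for $C\in\sigma$. Thus $\beta$
extends to a model, and Lemma~\ref{lem:closed} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:enc}]
Groups (e1), (e2) and (e4) imply $\phi$. Conversely, a model of $\phi$ extends to a
model of $\psi$ by giving each $y_C$ the truth value of $C$. So $\psi$ is an encoding
of $\phi$, and it is URC by Lemma~\ref{lem:urc}. Giving every $y_C$ weight $1$ shows
that it is q-Horn.

We have $|\vek{y}|=|K|=2k^2+1\le3k^2$. Groups (e1) and (e2) have $|\phi|$ clauses of
total length at most $\len{\phi}$. Each literal on $\vek{x}_2$ lies in $2k-1$ members
of $K$, so (e3) and (e4) together have at most
\[
k(2k-1)^2+2k^2+1\le4k^3
\]
clauses, each with at most three literals.
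\end{proof}

\section{Conclusion and Further Research}\label{sec:conclusion}

The separations and the encoding theorem of~\cite{KS20} can all be obtained by asking
whether a closed assignment extends to a model. The proof of Lemma~\ref{lem:urc} uses
only that $K$ is closed under resolution. The same construction therefore gives a URC
encoding whenever the parts $C$ of the clauses $N\vee C$ belong to a set $K$ with this
property, regardless of their lengths.

Two questions on encodings posed by Ku\v{c}era and Savick\'y are not settled by these
arguments.

\begin{question}
Can the term $k^3$ in the size bound of Theorem~\ref{thm:enc} be replaced by $k^c$
for some $c<3$?
\end{question}

\begin{question}
Does every Horn formula, or even every URC formula, admit a PC encoding of
polynomial size?
\end{question}

\end{document}
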